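\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\p{\partial}
\def\eps{\varepsilon}
\def\sL{{\mathfrak L}}
\def\cA{{\mathcal A}}
\def\Op{\operatorname{Op}}
\def\Re{\operatorname{Re}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title[Sums of squares of complex vector fields]
{Optimal loss of derivatives and hypoellipticity\\
for sums of squares of complex vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Consider vector fields $Z_1,\dots,Z_m$ with smooth complex coefficients in an open set $U\subset\R^n$. Fix a measure with a smooth positive density $\mu$, and use it to form
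\[
\sL=\sum_j Z_j^*Z_j,\qquad Q(u)=\sum_j\|Z_ju\|_{L^2}^2 .
\]
We call $\sL$ hypoelliptic in $U$ if $u$ and $\sL u$ have the same singular support for every distribution $u$ defined in an open subset of $U$. The \emph{step} at a point is the least $r$ such that the $Z_j$ and their commutators with at most $r$ factors span $\C^n$ there. The bracket condition is that the step be finite at every point.

For real fields this condition implies subellipticity and hypoellipticity \cite{hormander}. In response to a question of Siu, Kohn \cite{kohn} proved the same for complex fields of step two; see also \cite{parmeggiani}. For each $r\ge3$ he found two fields of step $r$ in $\R^3$ for which $\sL$ is hypoelliptic, but is not subelliptic and loses $r-3$ derivatives. Christ \cite{christ} then showed that hypoellipticity can fail too. His fields $\p_x-ix\p_t$, $x^k(\p_x+ix\p_t)$, $\p_s$ in $\R^3$ satisfy the bracket condition and an inequality
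\begin{equation}\label{lossy}
\|u\|_{H^s}\le C\|\sL u\|_{H^{s'}}+C\|u\|_{H^{s''}},\qquad u\in C_0^\infty(V),
\end{equation}
with $s''<s$, but their sum of squares is not hypoelliptic.

The loss has since been computed for several other families \cite{bdkt,kpz,bz,mughetti}. A general theory for operators with a symplectic characteristic manifold is developed in \cite{pp}. The work closest to ours is that of Bove, Mughetti and Tartakoff \cite{bmt} on the model
\begin{equation}\label{bmtop}
BB^*+B^*(t^{2l}+x^{2k})B,\qquad B=D_x+ix^{q-1}D_t,\quad q\text{ even},
\end{equation}
in $\R^2$. They proved that it is hypoelliptic if and only if $k<lq$. Their nonhypoelliptic examples have even step $(l+1)q\ge4$.

Three general questions arise. How large can the loss be? For which $n,m,r$ can hypoellipticity fail? For which fields does it fail? We answer the first two completely, and the third for analytic fields in the plane.

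\begin{theorem}\label{thm:loss}
Let $r\ge2$, and suppose that the step is at most $r$ throughout $U$.
\begin{enumerate}
\item[(a)] If $V\subset U$ is open, $u\in\mathcal D'(V)$, and $Z_ju\in H^s_{\rm loc}(V)$ for all $j$, then $u\in H^{s+(3-r)/2}_{\rm loc}(V)$.
\item[(b)] If $V\Subset U$, then for all $u\in C_0^\infty(V)$,
\[
\|u\|_{H^{(3-r)/2}}^2\le CQ(u),\qquad
\|u\|_{H^{(3-r)/2}}\le C\|\sL u\|_{H^{(r-3)/2}}.
\]
\end{enumerate}
\end{theorem}

For $r=2$ this is Kohn's estimate. Simply expanding the commutators gives the exponent $2-r$ in place of $(3-r)/2$. The theorem says that, as measured by \eqref{lossy}, no system of step $r$ loses more than Kohn's examples do. In particular, step three never entails any loss.

\begin{theorem}\label{thm:range}
Let $r\ge3$, and let $n,m$ be such that some system of $m$ fields in $\R^n$ has step $r$ at some point. Then there are $m$ fields with polynomial coefficients in $\R^n$, of step $r$ at $0$, with the following properties for $\mu=1$. In no neighborhood of $0$ is $\sL$ hypoelliptic, and in no neighborhood of $0$ can the exponent in Theorem~\ref{thm:loss}(a) be increased.

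For $n=m=2$ one may take
\begin{equation}\label{example}
Z_1=\p_x-ix\p_t,\qquad Z_2=x^{r-3}\,t\,\p_t .
\end{equation}
For these fields \eqref{lossy} holds in a bounded neighborhood of $0$ exactly when $s'-s\ge r-3$, provided that $s\le(3-r)/2\le -s'$ or $s'-s<r-3$.
\end{theorem}

The last sentence says that \eqref{lossy} fails whenever $s'-s<r-3$, so that Theorem~\ref{thm:loss}(b) is sharp. Thus the only restriction on $(n,m,r)$ is the one imposed by Kohn's theorem. The pair $\p_x-ix\p_t$, $t\p_t$ has the least possible dimension, number of fields and step all at once. It satisfies $\|u\|_{L^2}\le C\|\sL u\|_{L^2}$, yet $\sL$ is not hypoelliptic.

To describe the general situation in the plane, assume the bracket condition, and let $p$ be a point at which $\sL$ is not elliptic. Choose a real function $x$, vanishing at $p$, such that the $a_j=Z_jx$ do not all vanish at $p$. Put $\alpha=\sum|a_j|^2$ and $Z=\alpha^{-1}\sum\bar a_jZ_j$. Choose a second coordinate $t$, vanishing at $p$, with $(\Re Z)t=0$. Then $Z_j=a_jZ+c_j\p_t$ with $\sum\bar a_jc_j=0$, and hence
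\begin{equation}\label{normal}
\sum_j|Z_ju|^2=\alpha|Zu|^2+\gamma|\p_tu|^2,\qquad Z=\p_x+ib\,\p_t .
\end{equation}
Here $b$ is real, $\gamma=\sum|c_j|^2$, and $b(0)=\gamma(0)=0$. For analytic fields we take $x,t$ analytic.

\begin{definition}\label{def}
The point $p$ is \emph{exceptional} if both of the following hold.
\begin{enumerate}
\item[(i)] $b(x,0)=\beta x^{q-1}+O(x^q)$, with $\beta\ne0$ and $q$ even.
\item[(ii)] When $x$ and $t$ are given the weights $1$ and $q$, the part $\gamma^0$ of lowest weight in the Taylor series of $\gamma$ depends on $t$.
\end{enumerate}
Points at which $\sL$ is elliptic are not exceptional.
\end{definition}

\begin{theorem}\label{thm:plane}
Let the $Z_j$ be real analytic and satisfy the bracket condition in $U\subset\R^2$. Then the exceptional points form a closed discrete subset of $U$, and $\sL$ is hypoelliptic in its complement. Near each exceptional point $p$ there is a distribution $u$ with $\sL u\in C^\infty$ whose singular support is $\{p\}$.

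In particular, $\sL$ is hypoelliptic in $U$ if and only if no point is exceptional.
\end{theorem}

The proof applies to any choice of the coordinates in \eqref{normal}, so it also shows that this choice is immaterial. Nothing is assumed about the characteristic set, which may be singular or nonsymplectic. For \eqref{bmtop}, $\gamma$ is a positive multiple of $x^{2q-2}(t^{2l}+x^{2k})$, and we recover the $C^\infty$ dichotomy of \cite{bmt}. Exceptional points destroy hypoellipticity for smooth fields as well. The converse does require analyticity, as we show in \S\ref{sec:smooth}.

Theorem~\ref{thm:loss} is proved in \S\ref{sec:param}. The singular solutions are constructed in \S\ref{sec:sing}, where Theorem~\ref{thm:range} is also proved. The positive part of Theorem~\ref{thm:plane} occupies \S\S\ref{sec:ode}--\ref{sec:concl}.

\section{A parametrix for the system}\label{sec:param}

We prove Theorem~\ref{thm:loss}, using symbol classes modeled on those of Boutet de Monvel \cite{boutet}. Fix $V\Subset U$. Multiply the $Z_j$ by a cutoff, and adjoin the fields $(1-\chi)\p_l$ for a suitable cutoff $\chi$ equal to $1$ near $\overline V$. This changes nothing in $V$. It allows us to assume that the fields are defined in $\R^n$, are constant outside a compact set, and have step at most $r$ everywhere.

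Let $W_j$ be the transpose of $Z_j$ for Lebesgue measure. The commutators of the $W_j$ agree with those of the $Z_j$ up to sign and terms of order zero. Therefore
\begin{equation}\label{span}
\p_l=\sum_{1\le k\le r}\ \sum_{i_1,\dots,i_k}W_{i_1}\cdots W_{i_k}\circ\varphi_{l,i_1\dots i_k}+\varphi_l ,
\end{equation}
where the functions $\varphi$ are bounded along with all their derivatives.

Let $w_j(x,\xi)$ be the principal symbol of $W_j$. Put $\omega=\la\xi\ra^{-1/2}(w_j)_j$ and $\la\omega\ra=(1+|\omega|^2)^{1/2}$. Let $S^{a,k}$ be the class of symbols satisfying
\[
|\p_x^\beta\p_\xi^\alpha c|\le C_{\alpha\beta}\la\xi\ra^{a+(|\beta|-|\alpha|)/2}\la\omega\ra^k .
\]
Thus $S^{a,0}=S^a_{1/2,1/2}$. When $|\alpha|+|\beta|\ge1$ we have
$|\p_x^\beta\p_\xi^\alpha\omega|\lesssim\la\xi\ra^{1/2-|\alpha|}\le\la\xi\ra^{(|\beta|-|\alpha|)/2}$.
Hence $\omega_j\in S^{0,1}$ and $\la\omega\ra^k\in S^{0,k}$. In the standard quantization $W_j\Op(c)=\Op(w_jc+W_jc)$ exactly, with $W_j$ acting on $c$ in the variable $x$. It follows that
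\begin{equation}\label{raise}
W_j\Op S^{a,k}\subset\Op S^{a+1/2,k+1}.
\end{equation}

We claim that every $c\in S^{a,0}$ admits a decomposition
\begin{equation}\label{claim}
\Op(c)=\sum_jW_j\Op(b_j)+\Op(c'),\qquad b_j\in S^{a+(r-3)/2,0},\quad c'\in S^{a-1/2,0}.
\end{equation}
Suppose first that $c\in S^{a,-k}$ with $k\ge0$. Put $b_j=\la\xi\ra^{-1/2}\bar\omega_j\la\omega\ra^{-2}c\in S^{a-1/2,-k-1}$. These symbols are admissible in \eqref{claim} since $r\ge2$, and
\[
\Op(c)-\sum_jW_j\Op(b_j)=\Op\Big(\la\omega\ra^{-2}c-\sum_jW_jb_j\Big)\in\Op S^{a,-k-1}.
\]
After $r-1$ such steps we may assume that $c\in S^{a,1-r}$. Now put $c_l=-i\xi_l\la\xi\ra^{-2}c\in S^{a-1,1-r}$. Then $\Op(c)=\sum_l\p_l\Op(c_l)$ modulo $\Op S^{a-1/2,0}$. Substitute \eqref{span}. By \eqref{raise}, for $k\le r$,
\[
W_{i_2}\cdots W_{i_k}\Op(\varphi c_l)\in\Op S^{a-1+(k-1)/2,\,k-r}\subset\Op S^{a+(r-3)/2,0}.
\]
This proves the claim.

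Iterate \eqref{claim} starting from $c=1$, and take transposes. For each $N$ we obtain an identity
\[
u=\sum_j{}^tB_jZ_ju+{}^tRu,\qquad B_j\in\Op S^{(r-3)/2}_{1/2,1/2},\quad R\in\Op S^{-N}_{1/2,1/2}.
\]
Operators in $\Op S^a_{1/2,1/2}$ map $H^s$ to $H^{s-a}$ for all $s$ \cite{cv}, and their kernels are smooth off the diagonal. This gives (a). It also gives the first inequality in (b), with an extra term $\|u\|^2_{H^{-N}}$ on the right. That term is removed by the usual compactness argument, because a compactly supported distribution annihilated by every $Z_j$ is annihilated by every $\p_l$, and so vanishes. The second inequality follows from the first, since $Q(u)=\la\sL u,u\ra$. \qed

\section{Singular solutions}\label{sec:sing}

\begin{proposition}\label{prop:sing}
Let smooth fields in the plane satisfy \eqref{normal}, and let the origin be exceptional. Then there is a distribution $u$ with singular support $\{0\}$ such that $\sL u$ is smooth near $0$.
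\end{proposition}

\begin{proof}
We use a formal reduction to the ground state of an ODE, a method that goes back to Grushin and is applied to \eqref{bmtop} in \cite{bmt}. After absorbing $\mu$ into $\alpha$ and $\gamma$, we must treat
\[
P=Z^\dagger\alpha Z+\Gamma,\qquad \Gamma=-\p_t\gamma\p_t,
\]
where $\dagger$ denotes the adjoint for Lebesgue measure. Multiplying $t$ by a nonzero constant, we may take $\beta=-1$.

Give $\p_x,\p_t$ the weights $-1,-q$. The part of lowest weight in $Z$ is $Z^0=\p_x-ix^{q-1}\p_t$, of weight $-1$. Let $h$ be the weight of $\gamma^0$, and write
\[
\gamma^0=\sum_{k\le d}\gamma_kx^{h-kq}t^k,\qquad \gamma_d\ne0,\quad d\ge1 .
\]
Since $\gamma^0\ge0$ and $q$ is even, $h$ and $d$ are even. Hence $\Gamma^0=-\p_t\gamma^0\p_t$ has weight $w=h-2q\ge0$.

We seek $u=\int e^{i\tau t}a(x,\tau)\,d\tau$. On amplitudes, $\p_t$ acts as $i\tau$ and $t$ acts as $i\p_\tau$. For $\sigma\in\C$ let $E_\sigma$ be the space of functions $\tau^\sigma\phi(y)$, where $\tau>0$, $y=\tau^{1/q}x$ and $\phi\in\mathcal S(\R)$. Let $F_\sigma$ be the space of formal series whose $k$-th term, $k\ge0$, lies in $E_{\sigma-k/q}$. A differential operator homogeneous of weight $k$ maps $E_\sigma$ to $E_{\sigma-k/q}$. So $Z$, $\Gamma$ and $P$ act on formal series through their Taylor expansions.

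The operator $Z^0$ acts on $\phi$ as $\mathcal D=\p_y+y^{q-1}$. Put $e(y)=\exp(-y^q/q)$. Variation of constants shows that $\mathcal D$ maps $\mathcal S$ onto $\mathcal S$ with kernel $\C e$, and that $\mathcal D^\dagger$ maps $\mathcal S$ onto $\mathcal S\cap e^\perp$. By the first fact there is $\hat e_\sigma\in F_\sigma$, with leading term $\tau^\sigma e(y)$, such that $Z\hat e_\sigma=0$. Write $\Gamma^0(\tau^\sigma e)=\tau^{\sigma-w/q}\psi_\sigma(y)$ and
\[
\Pi(\sigma)=\int\psi_\sigma(y)e(y)\,dy .
\]
Then $\Pi$ is a polynomial of degree $d\ge1$, because its leading coefficient $i^d\gamma_d\int y^{h-dq}e^2\,dy$ is nonzero.

For $z\in\C$ and $v=\tau^{\sigma-(w+2)/q}\phi(y)$, the series $P(z\hat e_\sigma+v)$ lies in $F_{\sigma-w/q}$. Its leading term is
\begin{equation}\label{leading}
\tau^{\sigma-w/q}\big(z\psi_\sigma+\alpha(0)\mathcal D^\dagger\mathcal D\phi\big).
\end{equation}
If $\Pi(\sigma)=0$, we can make \eqref{leading} vanish with $z=1$. If $\Pi(\sigma)\ne0$, we can make it equal to any element of $E_{\sigma-w/q}$. Let $\sigma_0$ be a root of $\Pi$ with least real part. Apply the first alternative with $\sigma=\sigma_0$, and then the second with $\sigma=\sigma_0-k/q$ for $k=1,2,\dots$. This yields a series in $F_{\sigma_0}$, with leading term $\tau^{\sigma_0}e(y)$, that is annihilated by $P$.

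Let $\Sigma^\nu$ be the class of amplitudes supported in $\tau\ge1$ with
\[
|x^i\p_x^j\p_\tau^ka|\le C_{ijk}\,\tau^{\nu+(j-i)/q-k}.
\]
Let $a\in\Sigma^{\Re\sigma_0}$ be a Borel sum of the series, and let $u$ be the corresponding distribution. A monomial operator of weight $N$ maps $\Sigma^\nu$ to $\Sigma^{\nu-N/q}$. Amplitudes of very negative order give functions with as many derivatives as we please. By Taylor's formula, $P$ is a sum of finitely many terms of its expansion, plus monomial operators of weight at least $N$ multiplied on the left by smooth functions. Letting $N\to\infty$, we see that $Pu\in C^\infty$.

Considering $x^Nu$ and $t^Nu$ shows that $u$ is smooth away from $0$, and that $u(0,t)$ decays rapidly with all its derivatives as $|t|\to\infty$. The Fourier transform of $u(0,\cdot)$ is asymptotic to $2\pi\tau^{\sigma_0}$ as $\tau\to+\infty$. So $u$ is singular at $0$.
\end{proof}

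\begin{proof}[Proof of Theorem~\ref{thm:range}]
We begin with \eqref{example}. The function $\zeta=t+ix^2/2$ is annihilated by $Z_1$, and $x^{r-3}t=x^{r-3}\zeta-\frac i2x^{r-1}$. Hence
\[
(\operatorname{ad}Z_1)^{r-1}Z_2=-\tfrac i2(r-1)!\,\p_t .
\]
With $q=2$, the fields $Z_1,Z_2$ have weights $-1$ and $r-3$. A nonzero commutator with $k\ge2$ factors is a multiple of $\p_t$ of weight at least $r-2-k$, so it vanishes at $0$ if $k<r$. Thus the step is $r$ at $0$ and at most $r$ everywhere. Since $b=-x$ and $\gamma=x^{2r-6}t^2$, the origin is exceptional, and Proposition~\ref{prop:sing} applies.

Next let $H=\int e^{i\tau\zeta}\psi(\tau)\,d\tau$, where $0\ne\psi\in C_0^\infty(1,2)$. Write $G_\lambda(x,t)=G(\lambda^{1/2}x,\lambda t)$. The functions $G=H$, $Z_2H$, $\sL H$ are Schwartz functions with spectrum in $1\le\tau\le2$. For each of them $\|G_\lambda\|_{H^s}\sim\lambda^{s-3/4}$ as $\lambda\to\infty$. Moreover
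\[
Z_1H_\lambda=0,\qquad Z_2H_\lambda=\lambda^{(3-r)/2}(Z_2H)_\lambda,\qquad \sL H_\lambda=\lambda^{3-r}(\sL H)_\lambda .
\]
A cutoff equal to $1$ near $0$ introduces errors $O(\lambda^{-\infty})$. So \eqref{lossy} forces $s'-s\ge r-3$. The remaining assertion about \eqref{lossy} is Theorem~\ref{thm:loss}(b). With $\lambda_k=4^k$, the sum
\[
u=\sum_{k\ge1}k^{-1}\lambda_k^{3/4-s-(3-r)/2}H_{\lambda_k}
\]
satisfies $Z_ju\in H^s$. It does not belong to $H^{s+(3-r)/2+\eps}$ near $0$ for any $\eps>0$.

Now let $n,m$ be as in the theorem, and let $N(m,r)$ be the dimension of the space of Lie polynomials of degree at most $r$ in letters $X_1,\dots,X_m$. Necessarily $m\ge2$ and $2\le n\le N(m,r)$. Repeating $Z_2$ gives an example with $m$ fields in $\R^2$. It suffices to pass from an example in $\R^k$, with $k<N(m,r)$, to one in $\R^{k+1}$. For this we use the lifting of Rothschild and Stein \cite{rs}, in the form given by H\"ormander and Melin \cite{hm}.

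Since $k<N(m,r)$, there is a nonzero Lie polynomial $\Lambda$ of degree $d\le r$ with $\Lambda(Z)(0)=0$. Take $d$ minimal. In the free associative algebra write $\Lambda=\sum\Lambda_jX_j$, where $\deg\Lambda_j<d$. By the Poincar\'e--Birkhoff--Witt theorem, each $\Lambda_j$ is a combination of ordered monomials in a homogeneous basis $\{Y_i\}$ of the Lie polynomials of degree less than $d$. The vectors $Y_i(Z)(0)$ are linearly independent, by the minimality of $d$. So if $\Lambda_j\ne0$, the coefficients of the differential operator $\Lambda_j(Z)$ do not all vanish at $0$. We may therefore choose polynomials $p_j$ on $\R^k$ with $\sum\Lambda_j(Z)p_j(0)=1$.

Put $\tilde Z_j=Z_j+p_j\p_y$ in $\R^k\times\R$. Then $\Lambda(\tilde Z)(0)=\p_y$, so the new system has step $r$ at $0$. On distributions independent of $y$, the operators $\tilde Z_j$ and $\tilde Z_j^*$ act as $Z_j$ and $Z_j^*$. Both properties are thus inherited.
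\end{proof}

\section{Estimates for certain ODEs}\label{sec:ode}

In this section and the next, the fields are analytic and in the form \eqref{normal}, and $c=(c_j)$. We use two consequences of the bracket condition. First, $c\not\equiv0$. Second, $b(x,0)$ and $c(x,0)$ do not both vanish identically, since otherwise every $Z_j$ would be tangent to $\{t=0\}$.

Let $I$ be a small closed interval centered at $0$. Let $T\subset I$ be a compact interval, with $0\notin T$ if the origin is exceptional. For $t\in T$ and $\lambda>0$ define
\begin{equation}\label{defA}
Af=\big(f'-\lambda b(\cdot,t)f,\ i\lambda c(\cdot,t)f\big),\qquad f\in H_0^1(I).
\end{equation}
We extend $f$ by zero, and write $\|\cdot\|$ for the norm of $L^2(\R)$. All estimates are uniform for $t\in T$ and large $\lambda$.

Let $F$ be any of the functions $b,c_j$ that does not vanish identically. By the Weierstrass preparation theorem,
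\begin{equation}\label{weier}
|F(x,t)|\sim|t|^{m_F}\prod_{i=1}^{D_F}|x-x_i(t)|
\end{equation}
in a complex neighborhood of $0$. Let $D$ be the largest of the numbers $m_F,D_F$. Write $|F|_J=\sup_{x\in J}|F(x,t)|$. For $J=[x_0-\ell,x_0+\ell]\subset3I$,
\begin{equation}\label{supJ}
|F|_J\sim|t|^{m_F}\prod_i\big(\ell+|x_0-x_i(t)|\big).
\end{equation}
The following consequences hold for $F=b$ and for $F=c$.
\begin{enumerate}
\item[(P1)] $|F|_{J'}\lesssim(|J'|/|J|)^D|F|_J$ whenever $J\subset J'$.
\item[(P2)] $J$ contains an interval of length $\gtrsim|J|$ on which $|F|\gtrsim|F|_J$.
\end{enumerate}
Since $m_F=0$ for at least one $F$, we also have
\begin{equation}\label{type}
|b|_J+|c|_J\gtrsim|J|^D .
\end{equation}

\begin{lemma}\label{lem:ode}
There is $\delta\in(0,1)$ such that for all $f\in H_0^1(I)$,
\begin{align}
\|f\|&\lesssim\lambda^{2D}\|Af\|,\label{crude}\\
\|\p_t^kc(\cdot,t)f\|&\le C_k\lambda^{k-1-\delta}\|Af\|\qquad(k\ge1).\label{key}
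\end{align}
\end{lemma}

\begin{proof}
Put $\eps=1/(2D+2)$, $\eps_1=\eps/(D+1)$ and $\delta=\eps_1/4$. Both conclusions hold at any $(t,\lambda)$ for which
\begin{equation}\label{sub}
\|f\|\lesssim\lambda^{-\eps_1}\|Af\| .
\end{equation}
With $B(x)=\lambda\int_0^xb(y,t)\,dy$ we have
\begin{equation}\label{duhamel}
f(x)=e^{B(x)-B(x_0)}f(x_0)+\int_{x_0}^xe^{B(x)-B(y)}(f'-\lambda bf)(y)\,dy .
\end{equation}
Suppose that $\lambda|J||b|_J\lesssim1$. Averaging \eqref{duhamel} over $x_0$ in the interval that (P2) provides for $c$, we get
\begin{equation}\label{local}
|J|^{1/2}\sup_J|f|\lesssim\Big(|J|+\frac1{\lambda|c|_J}\Big)\|Af\|_{L^2(J)} .
\end{equation}

If $\lambda|b|_I\le\lambda^\eps$, divide $I$ into intervals $J$ of length $\sim\lambda^{-2\eps}$. By \eqref{type}, $\lambda|c|_J\gtrsim\lambda^{2\eps}$ for each of them. Summing the squares of \eqref{local} gives \eqref{sub}.

Assume from now on that $\lambda|b|_I>\lambda^\eps$. Then by (P1) and (P2),
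\begin{equation}\label{growth}
\lambda\int_J|b|\,dx\sim\lambda|J||b|_J\gtrsim\lambda^\eps|J|^{D+1}.
\end{equation}
Cut $I$ at the local minima of $B$ into at most $D+1$ intervals. On each such interval $I'$, the function $B$ increases up to a point $x_0$ and decreases thereafter. Apply \eqref{duhamel} on $I'$ with this $x_0$. By \eqref{growth} the kernel is at most $\exp(-C^{-1}\lambda^\eps|x-y|^{D+1})$. So the integral term has norm $O(\lambda^{-\eps_1}\|Af\|)$. If $x_0$ is an endpoint of $I$, the other term vanishes. In particular \eqref{sub} holds if $B$ has no interior local maximum.

It remains to estimate $f_0=f(x_0)e^{B-B(x_0)}\mathbf 1_{I'}$ when $x_0$ is an interior maximum, so that $b(x_0,t)=0$. Define $J=[x_0-\ell,x_0+\ell]$ by $\lambda\ell|b|_J=1$. Then $\lambda^{-1}\lesssim\ell\lesssim\lambda^{-\eps_1}$. Put $R(x)=1+|x-x_0|/\ell$. By (P1) and \eqref{growth}, $e^{B-B(x_0)}\lesssim e^{-R/C}$ on $I'$. Hence \eqref{local} gives
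\begin{equation}\label{peak}
\|R^{D+1}f_0\|\lesssim\Big(\ell+\frac1{\lambda|c|_J}\Big)\|Af\| .
\end{equation}
We will show that either \eqref{sub} holds, or
\begin{equation}\label{slow}
|c|_J\gtrsim\lambda^{-2D}\quad\text{and}\quad
|\p_t^kc(x,t)|\le C_k\lambda^{k-\delta}R(x)^{D+1}|c|_J\quad(x\in I,\ k\ge1).
\end{equation}
This suffices. Indeed, \eqref{peak} and the first inequality in \eqref{slow} give \eqref{crude}. Since $\p_t^kc$ is also bounded, the second gives
\[
\|\p_t^kc\,f_0\|\lesssim\min\big(1,\lambda^{k-\delta}|c|_J\big)\Big(\ell+\frac1{\lambda|c|_J}\Big)\|Af\|
\le(\ell+\lambda^{k-1-\delta})\|Af\| ,
\]
which yields \eqref{key}.

\smallskip
\emph{Case 1: $\lambda|t|\ge\lambda^{\eps_1/2}$.}
The lower bound for $|c|_J$ follows from \eqref{supJ}. We claim that
\begin{equation}\label{x0}
|x_0|/\ell\lesssim(\lambda|t|)^{1/2}.
\end{equation}
We may assume that $\ell<|x_0|$. The function $b(x,0)$ either vanishes identically or is comparable to a positive integer power of $x$. So for $x\in J$,
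\[
|x_0||\p_xb(x,t)|\lesssim|b(x_0,0)|+|t|\lesssim|t|,
\]
where the last step uses $b(x_0,t)=0$. Therefore $1=\lambda\ell|b|_J\lesssim\lambda\ell^2|t|/|x_0|$, and \eqref{x0} follows.

Consider the roots $x_i$ in \eqref{weier} for $F=c_j$. They are given by convergent Puiseux series. Each is thus holomorphic in the disk $|t'-t|\le|t|/2$, with derivative $O(|x_i(t)|/|t|)$ there. Let $\theta=\ell/(2\ell+2|x_0|)$. For $|t'-t|\le\theta|t|$,
\[
|x_i(t')-x_i(t)|\lesssim\theta|x_i(t)|\le\ell+|x_0-x_i(t)| .
\]
By \eqref{weier} and \eqref{supJ}, $|c_j(x,t')|\lesssim R(x)^D|c_j|_J$ in this smaller disk. By \eqref{x0},
\[
(\theta|t|)^{-1}\lesssim\lambda(\lambda|t|)^{-1/2}\le\lambda^{1-\delta}.
\]
Cauchy's inequalities now give \eqref{slow}.

\smallskip
\emph{Case 2: $\lambda|t|<\lambda^{\eps_1/2}$.}
For large $\lambda$ this requires $0\in T$, so the origin is not exceptional. Since $\lambda|b|_I>\lambda^\eps$, the function $b(x,0)$ does not vanish identically. Let $q-1\le D$ be its order at $0$.

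Suppose that $q$ is odd. At $t=0$ the function $B$ is then monotone, so \eqref{sub} holds there. Passing from $0$ to $t$ changes $Af$ by $O(\lambda^{\eps_1/2}\|f\|)$. This error can be absorbed, and \eqref{sub} persists.

Suppose that $q$ is even. Then $\gamma^0$ is independent of $t$. Let $\nu$ be the lowest weight occurring in the $c_j$, and let $c_j^0$ be their parts of weight $\nu$. Since $\gamma^0=\sum|c_j^0|^2$, no $c_j^0$ depends on $t$. Thus $c$ is a nonzero constant vector times $x^\nu$, plus terms of weight at least $\nu+1$, and $\nu\le D$.

From $b(x_0,t)=0$ we get $|x_0|^{q-1}\lesssim|t|$. Since $\eps_1<1/q$, it follows that $|x_0|\lesssim\lambda^{-1/q}$ and then that $\ell\sim\lambda^{-1/q}$. By \eqref{supJ}, $|c|_J\gtrsim\lambda^{-\nu/q}$. On the other hand, for $k\ge1$ every term of $\p_t^kc$ has weight at least $\nu+1-kq$. Since $|x|+|t|^{1/q}\lesssim\lambda^{(\eps_1-1)/q}R(x)$,
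\[
|\p_t^kc(x,t)|\lesssim\big(|x|+|t|^{1/q}\big)^{\max(\nu+1-kq,\,0)}
\lesssim R(x)^{\nu+1}\lambda^{k-(1-\eps_1)(\nu+1)/q}.
\]
As $\eps_1(\nu+1)\le\frac12$, the right side is $O(R^{D+1}\lambda^{k-1/(2q)}|c|_J)$. This proves \eqref{slow}.
\end{proof}

The loss in \eqref{crude} rules out arbitrary cutoffs in $x$. The next lemma locates intervals in which cutoffs do no harm. Put
\[
k_1=4D+4,\qquad \eta=\delta/(k_1+1).
\]

\begin{lemma}\label{lem:edge}
Let $x_0$ range over a compact subset of the interior of $I$. For each $x_0,t,\lambda$ there is an interval $J=[x_0-\rho,x_0+\rho]$ with
\begin{equation}\label{rho}
\lambda^{-1}\lesssim\rho\le\lambda^{-2\eta},\qquad\lambda\rho|b|_J\le\lambda^{\eta/2},
\end{equation}
whose two outer quarters contain intervals $J_-,J_+$ of length $\sim\rho$ such that
\begin{equation}\label{edge}
\|f\|_{L^2(J_-\cup J_+)}\lesssim\rho\lambda^{-\eta/2}\|Af\|,\qquad f\in H_0^1(I).
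\end{equation}
\end{lemma}

\begin{proof}
Take the largest $\rho\le\lambda^{-2\eta}$ with $\lambda\rho|b|_J\le\lambda^{\eta/2}$. Put $M=\lambda^{\eta/2}/\rho$. Then $\lambda(|b|_J+|c|_J)\gtrsim M$: this follows from \eqref{type} if $\rho=\lambda^{-2\eta}$, and from maximality otherwise. By (P1) and (P2), each outer quarter of $J$ contains an interval $J'$ of length $\sim\rho$, throughout which $\lambda|c|\gtrsim M$ or throughout which $\lambda|b|\gtrsim M$. Let $J_\pm$ be its middle third.

In the first case \eqref{edge} is immediate. In the second, apply \eqref{duhamel} on $J'$, starting from the endpoint at which $B$ is larger. The integral term has norm $O(M^{-1}\|Af\|)$. On the middle third the other term is at most $\exp(-\lambda^{\eta/2}/C)\sup|f|$, and $\sup|f|\lesssim\lambda^{2D+1}\|Af\|$ by \eqref{crude}.
\end{proof}

\section{Conclusion of proof}\label{sec:concl}

We show that $\sL$ is hypoelliptic in the interior of $I\times T$. Let $u$ be a distribution in an open subset of that rectangle, with $\sL u$ smooth, and let $\psi$ be a test function supported in this subset. The lines $x=\text{const}$ are noncharacteristic. So near the support of $\psi$, both $u$ and $\p_xu$ are continuous functions of $x$ with values in a fixed Sobolev space in $t$ \cite[Theorem 4.4.8]{hormanderbook}.

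\smallskip
\emph{Rescaling.}
Fix $(x_0,t_0)$ near the support of $\psi$, and a large $\lambda$. Let $A$ be the operator \eqref{defA} with $t=t_0$, and let $J,J_\pm$ be given by Lemma~\ref{lem:edge}. Put $\kappa=\lambda^{1-\eta}$ and $t=t_0+\theta/\kappa$. Regard $v=e^{-i\lambda t}u$ as a function of $(x,\theta)\in J\times(-1,1)$. The system $(Z,c\p_t)$ becomes
\[
\cA=\big(\p_x-\lambda b+i\kappa b\p_\theta,\ \ c\,(i\lambda+\kappa\p_\theta)\big),
\]
with $b,c$ evaluated at $(x,t_0+\theta/\kappa)$.

For integers $k\ge0$, let $\|\cdot\|_k$ be the norm of $L^2(J;H_0^k(-1,1))$. Let $\|\cdot\|_{-k}$ be the dual norm, that of $L^2(J;H^{-k}(-1,1))$. Call a function \emph{admissible} if it vanishes near the endpoints of $J$, and it and its $x$-derivative are finite in the norm being used. By expansion in an orthonormal basis, \eqref{crude}, \eqref{key} and \eqref{edge} hold for admissible functions in each of these norms.

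Below, $C$ denotes exponents independent of the large parameter $N$. Implicit constants may depend on $N$ and $k$, but not on $x_0,t_0,\lambda$. For large $k$ we have $\|v\|_{-k}+\|\p_xv\|_{-k}\lesssim\lambda^C$. Let $G=\mu\operatorname{diag}(\alpha,1,\dots,1)$. For admissible $W$ and large $k$,
\begin{equation}\label{weak}
|\la G\cA v,\cA W\ra|=|\la e^{-i\lambda t}\mu\sL u,W\ra|\lesssim\lambda^{-\eta k}\|W\|_k ,
\end{equation}
by $k$ integrations by parts in $\theta$.

\smallskip
\emph{Comparison with the ODE.}
Write $\mathcal O(s)$ for a differential operator in $\theta$ whose coefficients, and each of their $\theta$-derivatives, are $O(s)$ uniformly for $x\in J$. The first component of $\cA$ is $\p_x-\lambda b(x,t_0)+P$, where $P$ has order one in $\theta$. By \eqref{rho},
\[
P=\mathcal O(\lambda^\eta+\kappa|b|_J)=\mathcal O(\lambda^{-\eta/2}/\rho).
\]
This term is too large to be treated as an error, so we conjugate it away. The conjugation plays a role like that of the balanced cutoffs in \cite{bdkt}. Fix an integer $M\ge(4D+4)/\eta$, and set
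\[
E_0=1,\qquad E_{j+1}(x)=-\int_{x_0}^xP(y)E_j(y)\,dy,\qquad E=\sum_{j=0}^ME_j .
\]
Then $E_j=\mathcal O(\lambda^{-j\eta/2})$ and $\p_xE=\mathcal O(\lambda)$. Also
\[
\big(\p_x-\lambda b(x,t_0)+P\big)E=E\big(\p_x-\lambda b(x,t_0)\big)+PE_M,
\]
with $PE_M=\mathcal O(\lambda^{-2D-1})$.

In the second component, $(i\lambda+\kappa\p_\theta)E=i\lambda(1+\mathcal O(\lambda^{-\eta/2}))$. Expand $c$ by Taylor's formula in $\theta/\kappa$. Functions of $x$ alone commute with all these operators in $\theta$. So, in an obvious matrix notation,
\[
\cA E-A=\mathcal O(\lambda^{-\eta/2})A+\sum_{j=1}^{k_1-1}\mathcal O(\lambda\kappa^{-j})\,\p_t^jc(x,t_0)+\mathcal O(\lambda^{-2D-1}).
\]
The operators in $\theta$ appearing here have order at most $K=M+1$. We have $\lambda\kappa^{-j}\lambda^{j-1-\delta}\le\lambda^{-\eta}$ for $j<k_1$. Hence Lemma~\ref{lem:ode} gives
\begin{equation}\label{compare}
\|(\cA E-A)V\|_k\lesssim\lambda^{-\eta/2}\|AV\|_{k+K}
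\end{equation}
for admissible $V$, whenever $k\ge0$ or $k+K\le0$. Let $G_0=G(x,t_0)$, so that $G-G_0=\mathcal O(\kappa^{-1})$. For admissible $V,W$ and $k\ge2K$ we conclude that
\begin{equation}\label{forms}
|\la G\cA EV,\cA EW\ra-\la G_0AV,AW\ra|\lesssim\lambda^{-\eta/2}\|AV\|_{2K-k}\|AW\|_k .
\end{equation}

\smallskip
\emph{Iteration.}
Fix $N$. Put $\tilde v=\sum_{j<N'}(1-E)^jv$, so that $v-E\tilde v=(1-E)^{N'}v$. If $N'$ is large enough, there is $k(N)$ such that for $k\ge k(N)$,
\[
\|v-E\tilde v\|_{-k}+\|\cA(v-E\tilde v)\|_{-k}\lesssim\lambda^{-N},\qquad
\|\tilde v\|_{-k}+\|\p_x\tilde v\|_{-k}\lesssim\lambda^C .
\]
Increase $k(N)$ as needed. Then \eqref{weak}, \eqref{crude} and \eqref{compare} give
\begin{equation}\label{weak2}
|\la G\cA E\tilde v,\cA EW\ra|\lesssim\lambda^{-N}\|AW\|_k
\end{equation}
for admissible $W$ and $k\ge k(N)$.

Choose real cutoffs $\chi_1,\chi_2,\dots$ in $x$, supported in the interior of $J$ and equal to $1$ on its middle half. Arrange that $\chi_{j+1}=1$ near the support of $\chi_j$, and that $\chi_j'$ is $O(1/\rho)$ and supported in $J_-\cup J_+$. By \eqref{edge}, the commutator $[A,\chi_j]=(\chi_j',0)$ satisfies
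\begin{equation}\label{comm}
\|[A,\chi_j]V\|_{\pm k}\lesssim\lambda^{-\eta/2}\|AV\|_{\pm k}
\end{equation}
for admissible $V$.

Put $V_j=\chi_j\tilde v$. Let $\mathcal R:H^{-k}(-1,1)\to H_0^k(-1,1)$ be the Riesz isometry, which commutes with $A$, $G_0$ and $\chi_j$. Take $W=\chi_j\mathcal RV_j$. Then $\|AW\|_k\lesssim\|AV_j\|_{-k}$ by \eqref{comm}. Since $V_j=\chi_jV_{j+1}$,
\begin{align*}
\|AV_j\|_{-k}^2&\sim\la G_0AV_j,A\mathcal RV_j\ra\\
&=\la G_0AV_{j+1},AW\ra-\la G_0AV_{j+1},[A,\chi_j]\mathcal RV_j\ra\\
&\qquad+\la G_0[A,\chi_j]V_{j+1},A\mathcal RV_j\ra .
\end{align*}
The last two terms are controlled by \eqref{comm}. The first is controlled by \eqref{forms} and \eqref{weak2}, because $V_{j+1}=\tilde v$ near the support of $W$. We obtain
\[
\|AV_j\|_{-k}\lesssim\lambda^{-\eta/2}\|AV_{j+1}\|_{2K-k}+\lambda^{-N},\qquad k\ge k(N)+2K .
\]
Start with $k$ sufficiently large, and apply this inequality at least $2(N+C)/\eta$ times. The result is $\|AV_1\|_{-k}\lesssim\lambda^{-N}$. By \eqref{crude} and the identity $\chi_1v=EV_1+\chi_1(v-E\tilde v)$,
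\begin{equation}\label{decay}
\|\chi_1v\|_{-k-K}\lesssim\lambda^{2D-N}.
\end{equation}

\smallskip
\emph{Summation.}
Use a partition of unity in $t$ to split $\psi$ into $O(\kappa)$ pieces. Each is supported where $|t-t_0|<1/\kappa$ for some $t_0$, and has bounded derivatives in $\theta$. For each $t_0$, cover the relevant values of $x$ by the middle halves of $O(\lambda)$ intervals $J$. Since $N$ is arbitrary, \eqref{decay} shows that $\int e^{-i\lambda t}\psi u\,dt$ is $O(\lambda^{-\infty})$ in $L^2(dx)$.

The hypotheses are invariant under $t\mapsto-t$, so the same holds with $-\lambda$ in place of $\lambda$. Hence $\widehat{\psi u}(\xi,\tau)$ decreases rapidly in the cone $|\xi|\le|\tau|$. Since $\sL$ is microlocally elliptic where $\xi\ne0$, it follows that $\psi u$ is smooth.

\smallskip
If the origin is not exceptional, take $T=I$. Then $\sL$ is hypoelliptic in a neighborhood of the origin. If it is exceptional, we have shown that $\sL$ is hypoelliptic at nearby points with $t\ne0$. At nearby points $(x,0)$ with $x\ne0$ it is elliptic, because $b(x,0)\ne0$. Together with Proposition~\ref{prop:sing}, this proves Theorem~\ref{thm:plane}. \qed

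\section{On the hypothesis of analyticity}\label{sec:smooth}

One would like Theorem~\ref{thm:plane} to hold for all smooth fields. It does not, and no other pointwise condition on the Taylor series of the coefficients can replace Definition~\ref{def}.

\begin{proposition}
There is a smooth function $g$, vanishing for $t\le0$ and nowhere zero for $0<t<1$, such that the sum of squares of
\[
Z_1=\p_x-ix\p_t,\qquad Z_2=x^3\p_t,\qquad Z_3=g(t)\p_t
\]
is not hypoelliptic in any neighborhood of the origin.
\end{proposition}

These fields have step at most four. At each point of $\{t<1\}$, either $\sL$ is elliptic, or the coefficients have the same Taylor series as for $g=0$. For $g=0$ the operator is hypoelliptic by Theorem~\ref{thm:plane}.

\begin{proof}
Let $g_0(t)=e^{-1/t}\sin(\pi/t)$ for $t>0$, and $g_0(t)=0$ for $t\le0$. For $j\ge2$ let $T_j\subset(0,1)$ be pairwise disjoint open intervals about the zeros $t_j=1/j$. Choose real $g_j\in C_0^\infty(T_j)$ with $g_j(t_j)\ne0$. We will take $g=g_0+i\sum\eps_jg_j$ with small $\eps_j>0$.

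Fix $j$, and put $\Omega=(-1/j,1/j)\times T_j$. Let $\sL_\eps$ and $Q_\eps$ correspond to $g=g_0+i\eps g_j$, so that $Q_\eps(u)=Q_0(u)+\eps^2\|g_j\p_tu\|^2$. By Theorem~\ref{thm:loss}, the completion $\mathcal E_\eps$ of $C_0^\infty(\Omega)$ under $Q_\eps$ is a subspace of $H^{-1/2}$, and $\mathcal E_\eps\subset\mathcal E_0$.

The point $p=(0,t_j)$ is exceptional for $\sL_0$, with $q=2$ and $\gamma^0$ a multiple of $(t-t_j)^2$. In the notation of \S\ref{sec:sing}, $\Gamma^0$ acts on $E_\sigma$ as a multiple of $\frac14-(\sigma+\frac14+S)^2$. Here $S=\frac12y\p_y+\frac14$ is skew-symmetric and $\|Se\|^2=\frac18\|e\|^2$. So $\Pi(\sigma)$ is a multiple of $\frac38-(\sigma+\frac14)^2$, and
\[
-1<\sigma_0=-\tfrac14-\sqrt{3/8}<-\tfrac14 .
\]
Let $u_*$ be the solution from Proposition~\ref{prop:sing}, multiplied by a cutoff in $\Omega$ that equals $1$ near $p$. Then $f=\sL_0u_*\in C_0^\infty(\Omega)$. Since $\sigma_0>-1$, the distribution $u_*$ is not Lipschitz near $p$.

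Amplitudes in $\Sigma^{\sigma_0}$ give $L^2$ functions, since $\sigma_0<-\frac14$. The fields $Z_2,Z_3$ are smooth multiples of monomial operators of nonnegative weight at $p$, and $Z_1$ annihilates the leading term of the amplitude. Hence the functions obtained by smoothly truncating the amplitude at large $\tau$ converge to $u_*$ in the norm $Q_0^{1/2}$. Thus $u_*\in\mathcal E_0$.

For $0<\eps\le1$, the Riesz representation theorem gives $v_\eps\in\mathcal E_\eps$ with $\sL_\eps v_\eps=f$ and $Q_\eps(v_\eps)$ bounded. As $\eps\to0$, any weak limit in $\mathcal E_0$ solves $\sL_0v=f$, and so equals $u_*$. Each $v_\eps$ is smooth in $\Omega$, by ellipticity. On compact subsets of $\Omega\setminus\{p\}$ the ellipticity is uniform in $\eps$, so there $v_\eps$ is bounded in $C^\infty$.

Let $w_{j,\eps}$ be $v_\eps$ times a fixed cutoff in $\Omega$ equal to $1$ near $p$. Then $w_{j,\eps}$ is bounded in $H^{-1/2}$ and $\sL_\eps w_{j,\eps}$ is bounded in $C_0^\infty(\Omega)$. On the other hand $\sup|\nabla w_{j,\eps}|\to\infty$ as $\eps\to0$. Choose $s_j>0$ so that for all $\eps\in(0,1]$,
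\[
s_j\|w_{j,\eps}\|_{H^{-1/2}}+s_j\|\sL_\eps w_{j,\eps}\|_{C^j}\le2^{-j}.
\]
Then choose $\eps_j$ so small that $\eps_j\|g_j\|_{C^j}\le2^{-j}$ and $s_j\sup|\nabla w_{j,\eps_j}|\ge j$. The function $g$ is smooth, and $u=\sum s_jw_{j,\eps_j}$ satisfies $\sL u\in C^\infty$. But $u$ is not $C^1$ in any neighborhood of the origin.
\end{proof}

This example has step four. We have not determined whether the criterion of Theorem~\ref{thm:plane} holds for smooth fields of step three. Nor do we have a criterion in dimensions greater than two, where singularities can propagate, as they do in Christ's example.

\end{document}
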